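\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Hilbert series via Newton's formula]{Hilbert series of multigraded modules via Newton's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard multigraded polynomial ring. Katth\"an, Moyano-Fern\'andez and Uliczka characterized the Hilbert series of finitely generated $R$-modules by the signs of the extremal coefficients of certain Hilbert polynomials. We give a short, self-contained proof of their theorem: Newton's forward difference formula, applied far out on the diagonal, is already a Hilbert decomposition.

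As an application, we also shorten the proof of their classification of the bigraded Hilbert series of modules of positive depth.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and a vector $m\in\NN^n$. Let $R$ be the $\ZZ^n$-graded polynomial ring over $\kk$ which has $m_i$ variables of degree $e_i$, the $i$-th unit vector, for $i=1,\dots,n$. By a \emph{Hilbert series} we always mean a series
\[
H_M=\sum_{a\in\ZZ^n}(\dim_\kk M_a)\,t_1^{a_1}\cdots t_n^{a_n},
\]
where $M$ is a finitely generated graded $R$-module. This note is about the following problem.

\begin{question}\label{Q}
How can one tell from the coefficients of a formal Laurent series whether it is a Hilbert series?
\end{question}

For $n=1$, Uliczka \cite{U} showed that it suffices for the series to be nonnegative and to have denominator $(1-t)^m$. Katth\"an, Moyano-Fern\'andez and Uliczka found that this fails for $n\geq2$, and they settled Question~\ref{Q} in \cite[Theorem 3.5]{KMU}. On each translated coordinate orthant the coefficients eventually agree with a polynomial, and those monomials of this polynomial which are maximal under divisibility must have positive coefficients. Our aim is a simpler proof of this result, stated below as Theorem~\ref{thm:main}.

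The main task is to write a series satisfying these conditions as a sum of series $t^b/(1-t)^d$. In \cite{KMU}, the maximal monomials are eliminated one at a time, with a new shift chosen at each step to keep the remainder positive. Theorems on integer-valued polynomials show that the multiplicities are integers. The resulting series is then truncated, which needs a lemma on restrictions of modules, and subtracted, after which the hypothesis has to be verified again.

We replace all of these steps by one identity, Newton's formula \eqref{eq:newton}. Its coefficients are iterated differences of the coefficients of the series, so they are integers. A comparison of degrees shows that they are nonnegative far out on the diagonal (Lemma~\ref{lem:key}). The same lemma serves for the converse implication. The only result we take from commutative algebra is that $R$ is Noetherian.

The proof also yields a closed formula for the decomposition (Corollary~\ref{cor:formula}). In Section~\ref{sec:bigraded} we use this formula to reprove the other classification theorem of \cite{KMU}, which concerns positive depth in the bigraded case.

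\medskip
\paragraph{\bf Related work}
From \cite{KMU} we keep the use of Hilbert decompositions and the induction on the dimension of an orthant. The existence of Hilbert decompositions for modules (Lemma~\ref{lem:dec}) is known, see \cite{U,MU}; we include a standard argument. For $n=1$, expansions similar to ours were studied by Bruns, Moyano-Fern\'andez and Uliczka \cite{BMU}. Partitioning an orthant by truncating coordinates is a familiar device in the theory of Stanley decompositions \cite{HVZ}.

The same sign condition occurs in automata theory. D\"orfler and Ikenmeyer \cite{DI} and Lopez \cite{L} use it to characterize polynomials related to $\NN$-weighted automata, the latter correcting a statement of Karhum\"aki \cite{K}. Both papers work with products of binomial coefficients. The idea that a long diagonal translation makes all coefficients nonnegative appears in \cite{L}, for the monomial basis and with an inductive proof by discrete derivatives. Lemma~\ref{lem:key} is a counterpart for the Newton basis, with a direct proof.

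\section{Notation and preliminaries}

We write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Vectors are compared componentwise, and $a\wedge b$ is the componentwise minimum. We use multi-index notation: $|a|=\sum_i a_i$, and $t^a$, $(1-t)^a$, $a!$ and $\binom{a}{r}$ are products over the coordinates. For $I\subseteq[n]$, let $e_I=\sum_{i\in I}e_i$, and let $\NN^I$ consist of the vectors in $\NN^n$ which vanish outside $I$. A set $u+\NN^I$ with $u\in\ZZ^n$ is an \emph{orthant} of dimension $|I|$.

Throughout, $H=\sum_a h(a)t^a$ is a formal Laurent series, that is, $h\colon\ZZ^n\to\ZZ$ is a function vanishing outside some orthant. We call the series
\[
\frac{t^b}{(1-t)^d},\qquad b\in\ZZ^n,\quad 0\leq d\leq m,
\]
\emph{basic}. A \emph{Hilbert decomposition} of $H$ expresses it as a finite sum of basic series, with repetitions allowed. A basic series is the Hilbert series of a shifted quotient of $R$ by some of its variables. Taking direct sums, we see that a series with a Hilbert decomposition is a Hilbert series.

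\subsection{Hilbert polynomials of restrictions}

The \emph{restriction} of $H$ to $u+\NN^I$ is $H|_{I,u}=\sum_{a\in\NN^I}h(u+a)t^a$. Its \emph{Hilbert polynomial} is the polynomial $p\in\QQ[Z_i: i\in I]$ such that $h(u+a)=p(a)$ for all $a\in\NN^I$ whose coordinates in $I$ are large enough. There is at most one such polynomial, and it depends linearly on $H$. For $I=\emptyset$ it is the constant $h(u)$.

\begin{lemma}\label{lem:poly}
If $(1-t)^mH$ is a Laurent polynomial, then every restriction $H|_{I,u}$ has a Hilbert polynomial $p$, and $\deg_{Z_i}p<m_i$ for $i\in I$. If $H$ is basic, then $p=c\prod_{i\in I}p_i(Z_i)$ with $c\geq0$ and all $p_i$ monic.
\end{lemma}

\begin{proof}
By linearity we may assume that $H=t^b/(1-t)^d$ is basic. Then $h(a)=\prod_i h_i(a_i)$, where $h_i(k)\geq0$ is the coefficient of $t_i^k$ in $t_i^{b_i}/(1-t_i)^{d_i}$. On $u+\NN^I$ the factors with $i\notin I$ are constant. For large $k$, we have $h_i(k)=0$ if $d_i=0$, and otherwise $h_i(k)=\binom{k-b_i+d_i-1}{d_i-1}$, a polynomial in $k$ of degree $d_i-1$ with positive leading coefficient.
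\end{proof}

\subsection{Newton's formula}

Let $\Delta_ih(a)=h(a+e_i)-h(a)$ and $\Delta^r=\prod_i\Delta_i^{r_i}$. Translation by $e_i$ is the operator $1+\Delta_i$, so the binomial theorem gives
\begin{equation}\label{eq:binomial}
h(v+a)=\sum_{r\in\NN^I}\binom{a}{r}\Delta^rh(v)\qquad(v\in\ZZ^n,\ a\in\NN^I).
\end{equation}
Multiply by $t^{v+a}$ and sum over $a\in\NN^I$. Since $\sum_{k\geq0}\binom{k}{j}x^k=x^j/(1-x)^{j+1}$, we obtain the identity of formal series
\begin{equation}\label{eq:newton}
\sum_{a\in v+\NN^I}h(a)\,t^a=\sum_{r\in\NN^I}\Delta^rh(v)\,\frac{t^{v+r}}{(1-t)^{r+e_I}}.
\end{equation}

\section{When is a series a Hilbert series?}

One more notion from \cite{KMU} enters the statement of the theorem.

\begin{definition}
A monomial occurring in a polynomial $p$ is \emph{extremal} if no proper multiple of it occurs in $p$. If all extremal monomials have positive coefficients, then $p$ has \emph{positive extremal coefficients}.
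\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{KMU}}]\label{thm:main}
A formal Laurent series $H$ is the Hilbert series of a finitely generated graded $R$-module if and only if
\begin{enumerate}
\item[(a)] $(1-t)^mH$ is a Laurent polynomial, and
\item[(b)] for all $u\in\ZZ^n$ and $I\subseteq[n]$, the Hilbert polynomial of $H|_{I,u}$ has positive extremal coefficients.
\end{enumerate}
\end{theorem}

\begin{remark}
The zero polynomial has no monomials, so it has positive extremal coefficients. Thus the case $I=\emptyset$ of (b) says that $h\geq0$.
\end{remark}

The proof uses two lemmas. The first turns (b) into linear inequalities.

\begin{lemma}\label{lem:key}
A polynomial $p\in\QQ[Z_i:i\in I]$ has positive extremal coefficients if and only if, for all sufficiently large $N\in\NN$,
\[
\Delta^rp(Ne_I)\geq0\qquad\text{for all } r\in\NN^I.
\]
\end{lemma}

\begin{proof}
Write $p=\sum_s c_sZ^s$. The polynomial $\Delta^rZ^s$ is zero unless $s\geq r$, and in that case its value at $Ne_I$ is a polynomial in $N$ with leading term $\frac{s!}{(s-r)!}N^{|s|-|r|}$. In particular, $\Delta^rp=r!\,c_r$ whenever $Z^r$ is extremal. This proves the ``if'' part.

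Conversely, let $p$ have positive extremal coefficients. We have $\Delta^rp=0$ unless $Z^r$ divides a monomial of $p$, which leaves finitely many $r$. For such an $r$, consider the monomials of $p$ divisible by $Z^r$, and let $k$ be their largest total degree. Those of degree $k$ are extremal, so
\[
\Delta^rp(Ne_I)=\Biggl(\,\sum_{s\geq r,\ |s|=k}\frac{s!}{(s-r)!}\,c_s\Biggr)N^{k-|r|}+\text{lower powers of }N
\]
has a positive leading coefficient. Hence it is positive for large $N$.
\end{proof}

The second lemma is needed only for the necessity of (a) and (b).

\begin{lemma}\label{lem:dec}
Every Hilbert series $H_M$ has a Hilbert decomposition.
\end{lemma}

\begin{proof}
We use induction on $|m|$. If $m=0$, then $M$ is a finite-dimensional vector space and the claim is clear. Otherwise let $X$ be a variable, of degree $e_i$ say. The graded submodules $U_k=\{y\in M: X^ky\in X^{k+1}M\}$ form an ascending chain, which is constant from some index $\ell$ on. Multiplication by $X^k$ identifies $M/U_k$ with $X^kM/X^{k+1}M$, and in any fixed degree $X^kM$ vanishes for large $k$. Therefore
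\[
H_M=\sum_{k\geq0}t_i^kH_{M/U_k}=\sum_{k=0}^{\ell-1}t_i^kH_{M/U_k}+\frac{t_i^\ell}{1-t_i}H_{M/U_\ell}.
\]
Each $M/U_k$ is a finitely generated module over $R/(X)$. By induction, its Hilbert series is a finite sum of basic series with $d\leq m-e_i$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} A basic series satisfies (a). It also satisfies (b), because the polynomial $c\prod_ip_i(Z_i)$ of Lemma~\ref{lem:poly} is either zero or has a single extremal monomial, with coefficient $c>0$. Condition (a) is preserved under sums, and by Lemma~\ref{lem:key} so is (b). Now apply Lemma~\ref{lem:dec}.

\medskip
\emph{Sufficiency.} Assume (a) and (b). Call an orthant $v+\NN^I$ \emph{good} if the integers $\Delta^rh(v)$, $r\in\NN^I$, are nonnegative and vanish unless $r+e_I\leq m$. For a good orthant, \eqref{eq:newton} is a Hilbert decomposition. As $h$ vanishes outside some orthant, it is enough to show that \emph{every orthant $u+\NN^I$ is a finite disjoint union of good orthants}. We do this by induction on $|I|$.

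Let $p$ be the Hilbert polynomial of $H|_{I,u}$, and put $v=u+Ne_I$ with $N$ large. Then $h(v+a)=p(Ne_I+a)$ for all $a\in\NN^I$, and hence
\[
\Delta^rh(v)=\Delta^rp(Ne_I)\qquad\text{for all } r\in\NN^I.
\]
These numbers are nonnegative by Lemma~\ref{lem:key}, and by the degree bound in Lemma~\ref{lem:poly} they vanish unless $r+e_I\leq m$. So $v+\NN^I$ is good.

Now sort the points $u+a$ of $u+\NN^I$ by the value of $c=a\wedge Ne_I$. There are finitely many classes, and the class of $c$ is the orthant $u+c+\NN^J$ with $J=\{i\in I:c_i=N\}$. One class is $v+\NN^I$. If $I=\emptyset$ there is no other; in general the others have dimension less than $|I|$, so the induction hypothesis applies to them.
\end{proof}

\subsection{An explicit decomposition}

A single value of $N$ can be used in all steps of the induction. This gives the following formula.

\begin{corollary}\label{cor:formula}
Let $H$ be a Hilbert series, shifted so that $h$ vanishes outside $\NN^n$. For every sufficiently large $N$,
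\begin{equation}\label{eq:formula}
H=\sum_{v\in\{0,\dots,N\}^n}\ \sum_{r\in\NN^{I(v)}}\Delta^rh(v)\,\frac{t^{v+r}}{(1-t)^{r+e_{I(v)}}}
\end{equation}
is a Hilbert decomposition, where $I(v)=\{i:v_i=N\}$.
\end{corollary}

\begin{proof}
The orthants $v+\NN^{I(v)}$ partition $\NN^n$, so \eqref{eq:formula} follows from \eqref{eq:newton}. It remains to see that they are good. Partition $\NN^n$ into finitely many good orthants $w+\NN^J$, and let $N$ exceed all coordinates of all the $w$. If $v\in w+\NN^J$, then $I(v)\subseteq J$. For $r\in\NN^{I(v)}$, formula \eqref{eq:binomial} gives
\[
\Delta^rh(v)=\sum_{s\in\NN^J}\binom{v-w}{s}\Delta^{r+s}h(w),
\]
which is nonnegative and vanishes unless $r+e_{I(v)}\leq m$.
\end{proof}

\begin{example}
Let $m=(3,3)$ and let $h(i,j)=(ij-1)^2$ on $\NN^2$ and $h=0$ elsewhere. The value $N=0$ is too small, since $\Delta_1\Delta_2h(0,0)=-1$. For $N=1$ we get the Hilbert decomposition
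\[
H=1+\frac{t_1}{1-t_1}+\frac{t_2}{1-t_2}+\sum_{i,j=1}^{3}\frac{c_{ij}\,t_1^it_2^j}{(1-t_1)^i(1-t_2)^j},
\qquad
(c_{ij})=\begin{pmatrix}0&1&2\\1&7&6\\2&6&4\end{pmatrix}.
\]
For $h(i,j)=(i-j)^2$, as in \cite[Example 3.7]{KMU}, we have $\Delta_1\Delta_2h(N,N)=-2$ for all $N$, so this function does not give a Hilbert series.
\end{example}

\section{Positive depth in the bigraded case}\label{sec:bigraded}

Now let $n=2$ and $m_1,m_2\geq1$, and let $S=\kk[X,Y]$ with $\deg X=e_1$ and $\deg Y=e_2$. A module has positive depth if no nonzero element is annihilated by all variables. Inequalities between series are meant coefficientwise.

\begin{definition}
A nonempty sequence $U=(u^{(1)},\dots,u^{(q)})$ in $\ZZ^2$ is \emph{declining} if its first coordinates strictly increase and its second coordinates strictly decrease. It is \emph{weakly declining} if this holds with weak inequalities. We put
\[
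\sigma(U)=\sum_{k=1}^{q}h(u^{(k)})-\sum_{k=1}^{q-1}h(u^{(k)}\wedge u^{(k+1)}).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 5.3]{KMU}}]\label{thm:depth}
For a Hilbert series $H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H=H_M$ for a finitely generated graded $R$-module $M$ of positive depth.
\item[(b)] $HH_L/H_S\geq0$ for all finitely generated torsionfree graded $S$-modules $L$.
\item[(c)] $HH_L/H_S\geq0$ for all such $L$ of rank one.
\item[(d)] $\sigma(U)\geq0$ for all declining sequences $U$.
\end{enumerate}
\end{theorem}

The hard implication is (d) $\Rightarrow$ (a). In \cite{KMU} it is proved by repeatedly subtracting rays and checking that (d) survives. We split $h$ in one step instead, using the classical construction of a potential from shortest paths (see \cite[Chapter 8]{S}). The implication (c) $\Rightarrow$ (d) and the passage to weakly declining sequences follow \cite{KMU}.

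\begin{proof}
(a) $\Rightarrow$ (b): After a field extension we may assume that $\kk$ is infinite. Let $\mm_i$ be the ideal generated by the variables of degree $e_i$, and let $T\subseteq M$ consist of the elements annihilated by a power of $\mm_1$. Then $\mm_1$ annihilates no nonzero element of $M/T$. Since $M$ has positive depth, $\mm_2$ annihilates no nonzero element of $T$. By avoiding the finitely many associated primes, we find a nonzerodivisor of degree $e_1$ on $M/T$ and one of degree $e_2$ on $T$. Also $X$ and $Y$ are nonzerodivisors on $L$. So all four brackets in
\[
\frac{HH_L}{H_S}=\bigl[(1-t_1)H_{M/T}\bigr]\bigl[(1-t_2)H_L\bigr]+\bigl[(1-t_2)H_T\bigr]\bigl[(1-t_1)H_L\bigr]
\]
are nonnegative.

\medskip
(b) $\Rightarrow$ (c): This is a special case.

\medskip
(c) $\Rightarrow$ (d): Let $L\subseteq\kk[X^{\pm1},Y^{\pm1}]$ be the $S$-module generated by the monomials of degrees $-u^{(1)},\dots,-u^{(q)}$. The generators dividing any given monomial have consecutive indices, so
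\[
\frac{H_L}{H_S}=\sum_{k=1}^qt^{-u^{(k)}}-\sum_{k=1}^{q-1}t^{-(u^{(k)}\wedge u^{(k+1)})}.
\]
Hence $\sigma(U)$ is the constant coefficient of $HH_L/H_S$.

\medskip
(d) $\Rightarrow$ (a): If two neighbours in a weakly declining sequence share a coordinate, then deleting the smaller one does not change $\sigma$. So $\sigma(U)\in\NN$ for all weakly declining $U$, and we may define
\[
f(i,j)=\min\bigl\{\sigma(U): U\text{ weakly declining},\ u^{(1)}_1\geq i,\ u^{(1)}_2=j\bigr\}.
\]
Clearly $f$ is nondecreasing in $i$, and sequences of length one show that $0\leq f\leq h$. Putting $(i,j+1)$ in front of a sequence which attains $f(i,j)$ gives
\[
f(i,j+1)\leq h(i,j+1)-h(i,j)+f(i,j).
\]
Thus $g=h-f$ is nonnegative and nondecreasing in $j$.

Both (a) and (d) are invariant under shifts, so we may use the Hilbert decomposition \eqref{eq:formula} with some $N\geq1$. Its terms with $r=0$ and $v\neq(N,N)$ add up to
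\[
\sum_{j=0}^{N-1}t_2^j\Biggl[\sum_{i=0}^{N-1}f(i,j)t_1^i+\frac{h(N,j)t_1^N}{1-t_1}\Biggr]
+\sum_{i=0}^{N-1}t_1^i\Biggl[\sum_{j=0}^{N-1}g(i,j)t_2^j+\frac{h(i,N)t_2^N}{1-t_2}\Biggr].
\]
Each bracket is a power series in one variable $t_k$ whose coefficients are nonnegative, nondecreasing and eventually constant. It therefore equals $Q/(1-t_k)$ with $Q\in\NN[t_k]$. All remaining terms of \eqref{eq:formula} have $I(v)\neq\emptyset$. So $H$ is a finite sum of basic series with $d\neq0$. The corresponding module is a direct sum of shifted polynomial rings, each in at least one variable, and it has positive depth.
\end{proof}

\end{document}
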